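# Finding Adam: sharp confidence sets for the root of uniform, sublinear and linear preferential attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree grows by attaching each new vertex to an old vertex $v$ with probability proportional to $f(\deg v)$. How many vertices must one select from the large unlabelled tree to capture the first vertex with probability $1-\varepsilon$? For the Barabási–Albert tree we show that the answer is $(1+o(1))\,2e^{\pi/2}/(\pi\varepsilon)$. For $f(k)=k+\beta$ it is asymptotic to a constant times $\varepsilon^{-1/(1+\beta)}$. For $f(k)=k^\alpha$ with $0\le\alpha<1$ it is $\exp((C_\alpha+o(1))\sqrt{\log(1/\varepsilon)})$, with $C_\alpha$ explicit. For uniform attachment, $C_0=2$.

## 1. Introduction

Fix $f:\{1,2,\dots\}\to(0,\infty)$. Let $T_2$ be the edge $\{1,2\}$. Form $T_{n+1}$ by joining the vertex $n+1$ to a vertex $v\in T_n$ chosen with probability proportional to $f(\deg v)$. Vertex $1$ is the *root*.

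An *algorithm of size $K$* is a rule, possibly randomized, that selects at most $K$ vertices of a tree and whose law commutes with isomorphisms. Equivalently, it sees $T_n$ with uniformly permuted labels. Let $e_n(K)$ be the smallest possible probability of missing the root.

Given $T_n$, one can simulate $T_{n+1}$. So $e_n(K)$ is nondecreasing in $n$, and we put
$$e(K)=\lim_{n\to\infty}e_n(K),\qquad K_f(\varepsilon)=\min\{K:e(K)\le\varepsilon\}.$$
The problem of determining $K_f(\varepsilon)$ was introduced by Bubeck, Devroye and Lugosi [4].

### Best previous results

* **Uniform attachment, $f\equiv1$.** The bound $K_f\ge\exp(c\sqrt{\log(1/\varepsilon)})$ is from [4]. Addario-Berry, Fontaine, Khanfir, Langevin and Têtu [1] proved $K_f\le\exp(C\sqrt{\log(1/\varepsilon)})$. The constant in the exponent remained undetermined.
* **Barabási–Albert, $f(k)=k$.** The bound $K_f\ge c/\varepsilon$ is from [4]. Contat, Curien, Lacroix, Lasalle and Rivoirard [6] proved $K_f\le\varepsilon^{-1-o(1)}$. The order of $K_f$ remained undetermined.
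* **Other $f$.** Jog and Loh [9] proved $K_f(\varepsilon)<\infty$ for sublinear attachment. The results of Banerjee and Bhamidi [2] give $K_f\le\varepsilon^{-2^\alpha-o(1)}$ for $f(k)=k^\alpha$ with $0<\alpha<1$, and $K_f\le\varepsilon^{-(2+\beta)/(1+\beta)-o(1)}$ for $f(k)=k+\beta$ with $\beta\ge0$. Banerjee and Huang [3] gave further bounds based on degrees. To our knowledge, no bound $o(1/\varepsilon)$ was known for any $\alpha\in(0,1)$ or any $\beta>0$.

For constant or affine $f$, Crane and Xu [7] showed that ranking by the rumor centrality of Shah and Zaman [14] is optimal. Timár, da Costa, Dorogovtsev and Mendes [15] simulated a closely related quantity. Their fits suggest the constant $2$ for uniform attachment, and the exponent $1/(1+\beta)$ for $\beta$ near $-1$.

### New results

**Theorem 1.** *Let $f$ be nondecreasing and concave, with $f(k)=O(k^\alpha)$ for some $\alpha\in[0,1)$. Define $\rho$, $\lambda$ and $I$ by*
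$$\rho(\theta)=\sum_{k\ge1}\prod_{i=1}^k\frac{f(i)}{\theta+f(i)},\qquad\rho(\lambda)=1,\qquad I=\int_0^\lambda\log\rho(\theta)\,d\theta .$$
*Then $0<I<\infty$, and as $\varepsilon\to0$,*
$$\log K_f(\varepsilon)\sim2\sqrt{\frac{I}{f(2)}\log\frac1\varepsilon}.$$
*For uniform attachment, $\rho(\theta)=1/\theta$ and $I=1$, so $K_f(\varepsilon)=\exp\big((2+o(1))\sqrt{\log(1/\varepsilon)}\big)$.*

**Theorem 2.** *Let $f(k)=k+\beta$ with $\beta>-1$. There is $c_\beta\in(0,\infty)$, given by (12), such that $e(K)\sim c_\beta K^{-(1+\beta)}$. Hence $K_f(\varepsilon)\sim(c_\beta/\varepsilon)^{1/(1+\beta)}$. For the Barabási–Albert tree,*
$$K_f(\varepsilon)\sim\frac{2e^{\pi/2}}{\pi}\cdot\frac1\varepsilon=\frac{3.062\ldots}{\varepsilon}.$$

An easy observation completes the picture for $f(k)=k^\alpha$, $\alpha\ge0$.

**Proposition 3.** *If $f(k)=k^\alpha$ with $\alpha>1$, then $K_f(\varepsilon)=\infty$ for all small $\varepsilon$.*

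Thus $\alpha=1$ is the only nonnegative exponent for which $K_f$ grows like a power of $1/\varepsilon$.

### Method

Part of our argument resembles an idea that Bubeck, Mossel and Rácz [5] used for a different question, that of distinguishing two seed trees. They express the limiting tree through urn variables whose laws depend on the degrees in the seed. They then read those degrees from the polynomial order of a tail.

We study lower tails of subtree sizes, taking as the seed the tree itself at an early time. A seed vertex of degree $d$ has limiting weight below $z$ with probability at most $z^{f(d)-o(1)}$ (Lemma 6). On the path from the root to the centre, the root has degree at least $1$ and the interior vertices have degree at least $2$. This dictates the weights $f(1)$ and $f(2)$ in our algorithm. The matching lower bound compares two seeds, an edge and a long path.

In the affine case we compute the exact tail of the posterior law of the root. Its constant is a weighted sum of the limiting degrees studied in [5]. This quantifies the insight of [6] that the root is a neighbour of a vertex of large degree.

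## 2. Notation

Root the tree at $1$. Write $|u|$ for the depth of $u$, and $w\preceq u$ if $w$ is an ancestor of $u$, possibly $u$ itself. In statements about independence, vertices are named by their Ulam–Harris addresses.

Let $x_n(u)$ be the fraction of the vertices of $T_n$ that lie in the subtree of $u$. It is $0$ if $u$ is not yet born. In the settings of both theorems we will check that, almost surely,
$$x_n(u)\to x(u)>0,\qquad x(u)=\sum_{w\text{ child of }u}x(w),\qquad\sum_ux(u)^2<\infty.\tag{1}$$

By (1), $x$ sums to $1$ on each generation. Scheffé's lemma then gives $x_n\to x$ in $\ell^1$ on each generation. Moreover $\max_{|u|=h}x(u)\to0$, and $x_n$ decreases along lines of descent. Therefore
$$\sup_u|x_n(u)-x(u)|\to0\quad\text{a.s.}\tag{2}$$

We often use Minkowski's inequality in conditional form. If $a_i\ge0$ are random weights, and each $Y_i$ is independent of the family $(a_j)$, then
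$$\Big\|\sum_ia_iY_i\Big\|_p\le\Big\|\sum_ia_i\Big\|_p\,\sup_i\|Y_i\|_p\qquad(p\ge1).\tag{3}$$

## 3. Branching process estimates

In Sections 3–5, $f$ is as in Theorem 1. We write $f_1=f(1)$, $f_2=f(2)$, $\nu=1/(1-\alpha)$ and $L=\log(1/\varepsilon)$. Constants $c,C>0$ may depend on $f$ and on a fixed parameter $\delta$, and may change from line to line.

Run the tree in continuous time, with a vertex of degree $d$ giving birth at rate $f(d)$. Let $T(t)$ be the tree at time $t$, and let $t_u$ be the birth time of $u$. The jump chain of $T(t)$ is $(T_n)$.

A *$d$-family* consists of an ancestor that has degree $d$ at time $0$, together with all the descendants it produces from then on. Its children are born at times $\sigma^d_1<\sigma^d_2<\cdots$. The gaps are independent exponential variables of rates $f(d),f(d+1),\dots$. Each child founds an independent $1$-family. Put
$$X_d(\theta)=\sum_{j\ge1}e^{-\theta\sigma_j^d},\qquad\text{so that}\qquad\mathbb EX_1(\theta)=\rho(\theta).$$

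**Lemma 4.** *For $d\ge1$, $\theta>0$ and $p\ge1$, we have $\|X_d(\theta)\|_p\le2p+C(d/\theta)^\nu$.*

*Proof.* Since $f$ is nondecreasing and $\log(1+z)\ge\frac12\min(1,z)$,
$$\|e^{-\theta\sigma_j^d}\|_p\le\Big(1+\frac{p\theta}{f(d+j)}\Big)^{-j/p}\le e^{-j/(2p)}+e^{-\theta j/(2f(d+j))}.$$
Now use $f(d+j)\le Cdj^\alpha$ and sum over $j$. ∎

Hence $f_1/\theta\le\rho(\theta)\le2+C\theta^{-\nu}$. The function $\rho$ is the Laplace transform of the intensity measure $\mu$ of $(\sigma_j^1)_j$. It is smooth and decreases strictly from $\infty$ to $0$. So $\lambda$ is well defined and $0<I<\infty$.

Dividing $f$ by $\lambda$ changes neither the law of $(T_n)$ nor the ratio $I/f_2$. **Until the end of Section 5 we assume $\lambda=1$.**

For a $1$-family, let $G_n(\theta)=\sum_{|v|=n}e^{-\theta t_v}$, where depth is measured from the ancestor.

**Lemma 5.** *For $n\ge0$, $p\ge1$ and $0<\theta\le1$,*
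$$\|G_n(\theta)\|_p\le Cp\,\theta^{-2\nu}\rho(\theta)^n,\qquad\Big\|\sum_{n\ge0}G_n(2)\Big\|_p\le Cp^2.$$

*Proof.* We use a quantitative form of an induction of Rösler [13]. Let
$$a_j=e^{-\theta\sigma_j^1}/\rho(\theta)\le1,\qquad Y=\sum_ja_j,\qquad Q=\sum_ja_j^2\le Y.$$
Then $\mathbb EY=1$ and $\mathbb EQ=\rho(2\theta)/\rho(\theta)^2$. This last function is continuous, is less than $1$ on $(0,1]$, and tends to $0$ at $0$. So $\mathbb EQ\le\kappa$ for some $\kappa<1$ independent of $\theta$.

Lemma 4 gives $\|Y\|_p\le Cp\theta^{-\nu}$. Expanding the exponential, we get $\mathbb Ee^{Y/R}\le2$ for some $R=C\theta^{-\nu}\ge1$. Put $D=32R^2/(1-\kappa)$ and $\bar G_n=G_n(\theta)/\rho(\theta)^n$. We claim that
$$\mathbb Ee^{z\bar G_n}\le e^{z+Dz^2}\qquad(0\le z\le1/D).$$

This is clear for $n=0$. For the induction step, write $\bar G_{n+1}=\sum_ja_j\bar G_n^{(j)}$ with independent copies $\bar G_n^{(j)}$. Then $\mathbb Ee^{z\bar G_{n+1}}\le\mathbb Ee^V$, where
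$$V=zY+Dz^2Q\le2zY\le Y/(2R).$$
Since $Y^2\le8R^2e^{Y/(2R)}$, we have
$$e^V\le1+V+\tfrac12V^2e^V\le1+V+16R^2z^2e^{Y/R}.$$
Thus $\mathbb Ee^V\le1+z+(D\kappa+32R^2)z^2=1+z+Dz^2$, which proves the claim. Taking $z=1/D$ gives $\|\bar G_n\|_p\le CpD$, the first bound.

For the second bound, use $G_n(2)\le G_n(1)$ and Cauchy–Schwarz:
$$\mathbb EG_n(2)^p\le(\mathbb EG_n(2))^{1/2}\,(\mathbb EG_n(1)^{2p-1})^{1/2}\le\rho(2)^{n/2}(Cp)^p.$$
Take $p$-th roots and sum over $n$, using $\rho(2)<1$. ∎

We use the following known result [2, Section 3.2]. Its hypotheses hold because $\inf f>0$, $f(k)/k\to0$, and $\rho$ is finite with $\rho(0+)=\infty$.

> The size of a $1$-family at time $t$, multiplied by $e^{-t}$, converges almost surely to a random variable $W>0$. Moreover $\mathbb Ee^{cW}<\infty$ for some $c>0$.

**Lemma 6.** *The size of a $d$-family at time $t$, multiplied by $e^{-t}$, converges almost surely to*
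$$W^{(d)}=\sum_je^{-\sigma_j^d}W_j,\tag{4}$$
*where $W_j$ is the limit for the family of the $j$-th child. The variable $W^{(d)}$ is stochastically nondecreasing in $d$, and $\|W^{(d)}\|_p\le Cp^2d^\nu$. Finally,*
$$\mathbb E\,(W^{(d)})^{-\gamma}<\infty\qquad\text{for }0<\gamma<f(d).\tag{5}$$

*Proof.* For $d=1$, Fatou's lemma gives $W\ge\sum_je^{-\sigma^1_j}W_j$. The two sides have the same mean, so they are equal. A $d$-family is obtained from a $1$-family by deleting the families of the first $d-1$ children and shifting time by $\sigma^1_{d-1}$. This gives (4) for all $d$.

Stochastic monotonicity follows from (4) and the monotonicity of $f$. The moment bound follows from (3), Lemma 4 and $\|W\|_p\le Cp$.

For (5), we first obtain one negative moment of $W$, by an argument of the type used in [10]. Let $F(z)=\mathbb P(W\le z)$. Since $W\ge e^{-\sigma^1_2}\max(W_1,W_2)$, we have $F(z)\le\mathbb E\big[F(ze^{\sigma^1_2})^2\big]$.

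Put $\gamma_0=f_1/2$ and $B=\mathbb Ee^{\gamma_0\sigma^1_2}\in[1,\infty)$. Choose $z_0>0$ with $F(z_0)\le1/(2B)$. Then $F(z)^2\le F(z)/(2B)+(z/z_0)^{\gamma_0}$ for every $z>0$, so
$$F(z)\le\frac1{2B}\,\mathbb EF(ze^{\sigma_2^1})+B(z/z_0)^{\gamma_0}.$$
By induction, $F(z)\le(2B)^{-n}+2B(z/z_0)^{\gamma_0}$ for all $n$. Hence $\mathbb EW^{-\gamma}<\infty$ for $0<\gamma<\gamma_0$.

Finally, $W^{(d)}\ge e^{-\sigma_k^d}\prod_{j\le k}W_j^{1/k}$ for every $k$. Therefore
$$\mathbb E(W^{(d)})^{-\gamma}\le\mathbb Ee^{\gamma\sigma_k^d}\,(\mathbb EW^{-\gamma/k})^k.$$
This is finite if $\gamma<f(d)$ and $k$ is large. ∎

**Seed decomposition.** Let $\tau_m$ be the time at which the tree reaches $m$ vertices. Given $T_m$, its vertices $v$ found independent $\deg_{T_m}(v)$-families from time $\tau_m$ on. Call their limits $W_{m,v}$, and put $\Omega_m=\sum_{v\in T_m}W_{m,v}$. The family of $v$ occupies a limiting fraction $W_{m,v}/\Omega_m$ of the tree.

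For $u\notin T_m$, put $r_u=t_u-\tau_m$. Then
$$x(u)=e^{-r_u}W_u/\Omega_m,\tag{6}$$
where $W_u$ is a copy of $W$ independent of $r_u$. Taking $m=2$, we obtain (1) from (4) and from $\mathbb E\sum_ue^{-2r_u}W_u^2<\infty$.

## 4. The lower bound in Theorem 1

As in [4], we use the event that the tree begins with a long path. We estimate its effect by a change of measure.

Fix $h\ge1$ and $y>0$. Let $\mathcal G$ be the set of vertices $u$ whose ancestral line has the form $1,u_0,u_1,\dots,u_h$, with $u_0=2$ and $u_h=u$, and satisfies $\sum_{i=1}^ht_{u_i}\le y$. Note that $\mathcal G\subset T(y)$. Write $\mathbb E^{\rm path}$ for expectation when the process starts from the path $w_{-1},w_0,\dots,w_h$.

**Lemma 7.** *For every nonnegative isomorphism-invariant function $g$ of a tree with a marked vertex,*
$$\mathbb E\sum_{u\in\mathcal G}g(T(y),u)\le(f_1y)^he^{f_2y}\;\mathbb E^{\rm path}g(T(y),w_h).$$

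*Proof.* A trajectory on $[0,y]$ is a finite list of birth times and parents. With respect to Lebesgue measure on the times and counting measure on the parents, its density is
$$\prod_{\text{births}}f(\text{degree of the parent just before the birth})\cdot\exp\Big(-\int_0^y\Lambda(t)\,dt\Big),$$
where $\Lambda(t)=\sum_{v\in T(t)}f(\deg_{T(t)}v)$.

Take a trajectory started from the edge, and a vertex $u\in\mathcal G$. Rename $1,u_0,\dots,u_h$ as $w_{-1},w_0,\dots,w_h$ and declare them present at time $0$. Keep all other births. This gives a trajectory started from the path, with the same final marked tree.

The old trajectory and $u$ can be recovered from the new trajectory and $(t_{u_1},\dots,t_{u_h})\in[0,y]^h$. This correspondence only reorders time coordinates, so it preserves the reference measure. We now compare the densities.

In the product over births, a vertex of initial degree $d$ and final degree $d'$ contributes $f(d)\cdots f(d'-1)$. The initial degree changes only for $u_0,\dots,u_{h-1}$, in each case from $1$ to $2$. So the old product is $f_1^h$ times the new one.

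Let $\Lambda'$ be the new total rate. It equals $\Lambda$ after time $t_{u_h}$. Suppose $t_{u_i}\le t<t_{u_{i+1}}$ with $0\le i<h$, and let $d$ be the old degree of $u_i$ at time $t$. By concavity,
$$\Lambda'(t)-\Lambda(t)=(h-i-1)f_2+f_1+f(d+1)-f(d)\le(h-i)f_2.$$
Thus $\int_0^y(\Lambda'-\Lambda)\le f_2\sum_it_{u_i}\le f_2y$. The old density is therefore at most $f_1^he^{f_2y}$ times the new one. Integrating out the $h$ extra times costs a factor of at most $y^h$. ∎

Fix $N\ge h+2$ and an optimal algorithm of size $K$ for $T_N$. If $|T|\le N$, let $g(T,u)$ be the probability that the algorithm misses $u$ after $T$ has been grown to $N$ vertices. If $|T|>N$, let $g(T,u)=0$. The algorithm selects at most $K$ vertices, so
$$\mathbb E\sum_{u\in\mathcal G}g(T(y),u)\ge\mathbb E\big[|\mathcal G|;\,|T(y)|\le N\big]-K.$$

With probability at least $(f_1/f_2)^h/(h+1)!$, the tree $T_{h+2}$ is the path $1,2,\dots,h+2$, which has the root at one end. By the Markov property,
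$$e_N(K)\ge\frac{(f_1/f_2)^h}{(h+1)!}\;\mathbb E^{\rm path}g(T(y),w_h).$$
Combining these bounds with Lemma 7 and letting $N\to\infty$ gives
$$e(K)\ge\frac{e^{-f_2y}}{(h+1)!\,(f_2y)^h}\,\big(\mathbb E|\mathcal G|-K\big).\tag{7}$$

It remains to estimate a first moment. Listing the gaps $t_{u_i}-t_{u_{i-1}}$ in reverse order gives
$$\mathbb E|\mathcal G|=\mu^{\otimes h}\Big\{z:\sum_{j=1}^hjz_j\le y\Big\}.$$
Fix $\delta\in(0,1)$ and choose
$$y=\frac{(1-\delta)L}{f_2},\qquad s=\sqrt{\frac{(1+\delta)I}{y}},\qquad h=\Big\lfloor\frac{1-\delta}s\Big\rfloor,\qquad\theta_j=\delta+sj\in[\delta,1].$$
Let $\zeta_1,\dots,\zeta_h$ be independent, with laws $e^{-\theta_jz}\mu(dz)/\rho(\theta_j)$. Put $\Theta=\sum_j\theta_j\zeta_j$. Since $\Theta\ge s\sum_jj\zeta_j$,
$$\mathbb E|\mathcal G|\ge\prod_{j=1}^h\rho(\theta_j)\cdot\mathbb E\big[e^\Theta;\ s\Theta\le(1+\delta)I\big].$$

Let $I_\delta=\int_\delta^1\log\rho$. As $\varepsilon\to0$, Riemann sums give $s\sum_j\log\rho(\theta_j)\to I_\delta$ and
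$$s\,\mathbb E\Theta\to-\int_\delta^1\theta\,\frac{\rho'(\theta)}{\rho(\theta)}\,d\theta=\delta\log\rho(\delta)+I_\delta\in[I_\delta,I].$$
Also $\operatorname{Var}(s\Theta)=O(s^2h)\to0$. Hence $\log\mathbb E|\mathcal G|\ge(2I_\delta-o(1))/s$.

If $K\le\mathbb E|\mathcal G|-1$, then (7) gives
$$e(K)\ge\exp\big(-(1-\delta)L-O(\sqrt L\log L)\big)>\varepsilon$$
for small $\varepsilon$. So $K_f(\varepsilon)>\mathbb E|\mathcal G|-1$. Letting $\varepsilon\to0$ and then $\delta\to0$, we obtain
$$\liminf_{\varepsilon\to0}\frac{\log K_f(\varepsilon)}{\sqrt L}\ge2\sqrt{I/f_2}.$$

## 5. The upper bound in Theorem 1

### The algorithm

Choose a centroid $v_*$ of the observed tree, that is, a vertex whose removal leaves components of size at most $n/2$. For an edge $e$, let $\phi(e)$ be the fraction of vertices that $e$ separates from $v_*$. Put
$$\ell(e)=\log^+\frac1{M\phi(e)},$$
where $M$ is a parameter chosen below, of size polynomial in $L$.

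Let $e_1,\dots,e_h$ be the edges of the path from $u$ to $v_*$, starting at $u$. Define the score
$$S_n(u)=f_1\,\ell(e_1)+f_2\sum_{i=2}^h\ell(e_i),\qquad S_n(v_*)=0.$$
The algorithm outputs the $K$ vertices of lowest score, breaking ties at random.

### Two estimates

Fix $\delta\in(0,1)$.

**Lemma 8.** *For $m\ge2$ and $B\ge1$, with probability at least $1-Cm^{1+\nu}e^{-cm/B}$,*
$$x(u)\le B^{-1}e^{-(1-\delta)r_u}\qquad\text{for all }u\notin T_m.$$

*Proof.* The variable $\Omega_m$ stochastically dominates a sum of $m$ independent copies of $W$. Define $c_0>0$ by $\mathbb Ee^{-W}=e^{-2c_0}$. Then $\mathbb P(\Omega_m<c_0m)\le e^{-c_0m}$.

If $\Omega_m\ge c_0m$, then by (6) a violation at $u$ requires $W_u>ze^{\delta r_u}$, where $z=c_0m/B$. We may assume $z\ge1$, since otherwise the lemma is trivial for large $C$. The exponential tail of $W$ gives, for $r\ge0$,
$$\mathbb P(W>ze^{\delta r})\le C\exp(-cz-ce^{\delta r})\le Ce^{-cz}e^{-2r}.$$
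A union bound finishes the proof, because Lemma 4 gives
$$\mathbb E\sum_{u\notin T_m}e^{-2r_u}\le\frac{m\,\max_{d\le m}\mathbb EX_d(2)}{1-\rho(2)}\le Cm^{1+\nu}.\qquad∎$$

We must bound the number of low-scoring vertices outside an event of probability $o(\varepsilon)$. A first moment is too weak for this, so we use moments of order $L$.

Put $\omega=f_1/f_2\in(0,1]$. For $s>0$, now let $\theta_j=s(\omega+j)$ for $j\ge0$. In a $1$-family, write $v_0,\dots,v_h=v$ for the ancestral line of $v$, and define
$$Z_h=\sum_{|v|=h}\exp\Big(-\sum_{i=1}^h\theta_{h-i}\,(t_{v_i}-t_{v_{i-1}})\Big),\qquad Z_*=\sum_{h\ge0}Z_h.$$

**Lemma 9.** *As $s\to0$, uniformly over $1\le p\le s^{-3}$, we have $\log\|Z_*\|_p\le(I+o(1))/s$.*

*Proof.* For $j\le h$, the first $h-j$ gaps in $Z_h$ have coefficients at least $\theta_j$. Hence
$$Z_h\le\sum_{|v|=h-j}e^{-\theta_jt_v}Z_j^{(v)},$$
where $Z_j^{(v)}$ is the copy of $Z_j$ in the family of $v$. By (3),
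$$\|Z_h\|_p\le\|G_{h-j}(\theta_j)\|_p\,\|Z_j\|_p.\tag{8}$$

Let $\psi=\log^+\rho$. This function is nonincreasing, and $\int_0^\infty\psi=I$. Lemma 5, together with $G_n(\theta)\le G_n(1)$ for $\theta\ge1$, gives
$$\|G_n(\theta_j)\|_p\le s^{-C}e^{n\psi(\theta_j)}\qquad\text{for all }n,j\ge0.$$

Put $k=\lceil s^{-1/2}\rceil$ and $J=\lceil2/s\rceil$. For $h\le J$, apply (8) in blocks of at most $k$ generations, cutting at the multiples of $k$. There are $O(s^{-1/2})$ blocks, so
$$\log\|Z_h\|_p\le Cs^{-1/2}\log\frac1s+k\psi(s\omega)+k\sum_{l\ge1}\psi(lks)\le\frac Is+Cs^{-1/2}\log\frac1s.$$

For $h>J$, we have $\theta_J\ge2$, so (8) gives $\|Z_h\|_p\le\|G_{h-J}(2)\|_p\|Z_J\|_p$. The proof of Lemma 5 showed that $\sum_n\|G_n(2)\|_p\le Cp^2$. Therefore $\|Z_*\|_p\le(J+Cp^2)\max_{h\le J}\|Z_h\|_p$. ∎

### Step 1: the root has a low score

Let $m_0=\lceil L^2\rceil$. Apply Lemma 8 with $m=m_0$ and $B=3$, and use (2). With probability $1-o(\varepsilon)$, for all large $n$, every $u\notin T_{m_0}$ has $x_n(u)<1/2$. In that case $v_*\in T_{m_0}$.

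By Lemma 6, $\|\Omega_{m_0}\|_L\le L^C$. Markov's inequality then gives a constant $C_1>0$ with $\mathbb P(\Omega_{m_0}>L^{C_1})\le e^{-2L}$. Set
$$\eta=m_0^{-1/((1-\delta)f_1)},\qquad M=L^{C_1}/\eta.$$

Work on the event that $\Omega_{m_0}\le L^{C_1}$ and that $v_*\in T_{m_0}$ for all large $n$. The path $1=v_1,v_2,\dots,v_{h+1}=v_*$ lies in $T_{m_0}$. Its $i$-th edge separates from $v_*$ the whole family that $v_i$ founds at time $\tau_{m_0}$. The vertices $v_2,\dots,v_h$ have degree at least $2$ in $T_{m_0}$. Consequently,
$$\limsup_nS_n(1)\le\Xi:=f_1\log^+\frac\eta{W_{m_0,1}}+f_2\sum_{\substack{v\in T_{m_0}\setminus\{1\}\\\deg_{T_{m_0}}(v)\ge2}}\log^+\frac\eta{W_{m_0,v}}.$$

Given $T_{m_0}$, the terms of $\Xi$ are independent. By (5) and stochastic monotonicity, for $i\in\{1,2\}$, $d\ge i$ and $\gamma=(1-\delta)f_i$,
$$\mathbb E\exp\Big(\gamma\log^+\frac\eta{W^{(d)}}\Big)\le1+\eta^\gamma\,\mathbb E(W^{(i)})^{-\gamma}\le1+\frac C{m_0}.$$
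So $\mathbb Ee^{(1-\delta)\Xi}\le e^C$. With $y=L/(1-\delta)^2$, this gives $\mathbb P(\Xi\ge y)=o(\varepsilon)$.

We conclude that, with probability $1-o(\varepsilon)$, $S_n(1)\le y$ for all large $n$.

### Step 2: few vertices have a low score

Apply Lemma 8 with $m=\lceil ML^2\rceil$ and $B=2M$. Its conclusion holds with probability $1-o(\varepsilon)$. We work on this event and on the event of Step 1. For large $n$, we then have $v_*\in T_m$.

Suppose $u\notin T_m$ and $S_n(u)\le y$. Let $u_1,\dots,u_h=u$ be the ancestors of $u$ outside $T_m$. The path from $u$ to $v_*$ begins with the edges joining $u_h,\dots,u_1$ to their parents. On these edges $\phi=x_n(u_i)$.

The bound on the score forces $x_n(u_i)\ge e^{-y/f_1}/M$ for every $i$. By (2), once $n$ is large (uniformly in $u$), this implies
$$x_n(u_i)\le2x(u_i)\le M^{-1}e^{-(1-\delta)r_{u_i}}.$$
The corresponding edge therefore has $\ell\ge(1-\delta)r_{u_i}$. It follows that
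$$\Sigma(u):=\omega r_{u_h}+\sum_{i<h}r_{u_i}\le y':=\frac L{(1-\delta)^3f_2}.$$

Take $s=\sqrt{I/y'}$. For large $n$, the number of vertices with score at most $y$ is at most
$$m+e^{sy'}Z,\qquad\text{where }Z=\sum_{u\notin T_m}e^{-s\Sigma(u)}.$$

With the convention $r_{u_0}=0$, we have $s\Sigma(u)=\sum_{i=1}^h\theta_{h-i}(r_{u_i}-r_{u_{i-1}})$. Bound the first coefficient below by $s\omega$, and group the terms of $Z$ according to $u_1$. The sum over the family of each $u_1$ is then a copy of $Z_*$. By (3) and Lemmas 4 and 9,
$$\|Z\|_L\le m\,\max_{d\le m}\|X_d(s\omega)\|_L\,\|Z_*\|_L\le e^{(I+o(1))/s}.$$
Here we used that $m$ is polynomial in $L$ and that $s$ is of order $L^{-1/2}$.

By Markov's inequality, $Z\le e^2\|Z\|_L$ with probability at least $1-e^{-2L}$. Also $sy'=I/s=\sqrt{Iy'}$. So there is a deterministic
$$K=\exp\big((2+o(1))\sqrt{Iy'}\big)$$
such that, with probability $1-o(\varepsilon)$, for all large $n$ at most $K$ vertices have score at most $y$.

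By Step 1, the root is among these vertices with probability $1-o(\varepsilon)$. Hence $e(K)\le\varepsilon$ for small $\varepsilon$. Letting $\delta\to0$ completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Now let $f(k)=k+\beta$. Put $\lambda=2+\beta$ and $a=1/\lambda\in(0,1)$.

### 6.1 The urn representation

We use the following standard facts [11, Chapters 3–4; 12]. Let $\theta>-a$. In the Chinese restaurant process with parameters $(a,\theta)$, a table with $k$ customers has weight $k-a$. When $j$ tables are occupied, a new table has weight $\theta+ja$. Let $(P_j)$ be the limiting table frequencies, in order of appearance.

* The $P_j$ are positive and sum to $1$. The frequency $P_1$ is a size-biased pick from them and has law $\mathrm{Beta}(1-a,\theta+a)$. The sequence $(P_{j+1}/(1-P_1))_j$ is independent of $P_1$ and has parameters $(a,\theta+a)$.
* The limit $\Delta=\lim_{z\to0}z^a\,\#\{j:P_j\ge z\}$ exists in $(0,\infty)$.
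* For $\theta=0$, the ranked sequence has the law of $(\Gamma_j^{-1/a}/\sum_i\Gamma_i^{-1/a})_j$, where $\Gamma_1<\Gamma_2<\cdots$ is a unit Poisson process. In this case $\mathbb E\Delta^r<\infty$ for all $r>-1$.
* For general $\theta$, the law of the ranked sequence has density proportional to $\Delta^{\theta/a}$ with respect to its law for $\theta=0$.

We also need that
$$\Delta^*=\sup_{z>0}z^a\,\#\{j:P_j\ge z\}$$
has finite moments of all orders. For $\theta=0$, we have $\Delta^*\le\sup_jj\Gamma_1/\Gamma_j$. The ratios $\Gamma_j/\Gamma_{j+1}$ are independent with law $\mathrm{Beta}(j,1)$. So $j\Gamma_1/\Gamma_j$ is a martingale, and its $p$-th moment is at most $p!$ for integer $p$. Doob's inequality gives the claim. For other $\theta$, apply Hölder's inequality, since the density lies in $L^r$ for some $r>1$.

In the tree, a subtree of size $k$ hanging from a vertex has total weight $\lambda(k-a)$. A vertex $v$ with $j$ children has weight $\lambda(\theta_v+ja)$, where $\theta_v=1-2a$ for the root and $\theta_v=1-a$ otherwise. So the successive descendants of $v$ are distributed among the subtrees of its children by a restaurant with parameters $(a,\theta_v)$. These restaurants are independent. This is the split-tree description of Janson [8].

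Thus the $j$-th child of $v$ has mass $x(v)P_j^v$, where the sequences $P^v$ are independent. The quantity $\mathbb E\sum_{|u|=h}x(u)^2$ decays geometrically in $h$, and (1) follows.

Let $\Delta_v$ and $\Delta_v^*$ be the variables associated with $P^v$, and put
$$D_v=x(v)^a\Delta_v=\lim_{z\to0}z^a\,\#\{\text{children }w\text{ of }v:\ x(w)\ge z\}.$$
Up to the factor $\Gamma(1-a)$, this is the limiting degree $\lim_nn^{-a}\deg_{T_n}(v)$, which for $\beta=0$ is the variable studied in [5].

### 6.2 The posterior

We recall the known form of the posterior [7, 14, 15]. A given history has probability
$$\prod_v\prod_{j<\deg v}f(j)\Big/\prod_{k=2}^{n-1}(\lambda k-2),$$
which depends only on the unlabelled tree. So the posterior probability $q_n(u)$ that $u$ is the root is proportional to the number of increasing labellings that start at $u$. That number is $n!$ divided by the product of all subtree sizes when the tree is rooted at $u$. Moving the root one edge at a time gives
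$$q_n(u)=\frac{R_n(u)}{\sum_wR_n(w)},\qquad R_n(u)=\prod_{1\ne w\preceq u}\frac{x_n(w)}{1-x_n(w)}.$$
An optimal algorithm selects the $K$ largest values of $q_n$. Define $R$ and $q$ by the same formulas with $x$ in place of $x_n$.

By (1) and (2), for large $n$ the values $x_n(w)$, $w\ne1$, are bounded away from $1$. They are also at most $1/3$ beyond some finite random depth. Hence $R_n(u)\le C'2^{-|u|}x_n(u)$ for a finite random constant $C'$. The right side converges in $\ell^1$. By generalized dominated convergence, $R_n\to R$ and $q_n\to q$ in $\ell^1$, almost surely.

Write $q^{(1)}\ge q^{(2)}\ge\cdots$ for the ranked values of $q$. We conclude that
$$e(K)=\mathbb E\sum_{k>K}q^{(k)}.\tag{9}$$

### 6.3 The tail of the posterior

Put $g(u)=\prod_{1\ne w\preceq u}\min(1,2x(w))$. Let $u'$ be the deepest ancestor of $u$ with $x(u')>1/2$. Then $q(u)\le q(u)/q(u')\le g(u)$. In particular, every child $w$ of $v$ satisfies $q(w)\le2g(v)x(w)$.

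Let $N_v(\eta)$ be the number of children $w$ of $v$ with $q(w)\ge\eta$. This condition is equivalent to $x(w)\ge\eta/(q(v)+\eta)$. Therefore
$$\lim_{\eta\to0}\eta^aN_v(\eta)=q(v)^aD_v,\qquad\eta^aN_v(\eta)\le(2g(v)x(v))^a\Delta_v^*.\tag{10}$$

**Lemma 10.** *The variable $A^*=1+\sum_v(2g(v)x(v))^a\Delta_v^*$ has finite moments of all orders.*

*Proof.* Fix $p\ge1$, and allow constants to depend on $p$. Put $U_h=\sum_{|v|=h}(g(v)x(v))^a$. By (3), it suffices to show that $\sum_h\|U_h\|_p<\infty$.

Let $V_k^{(w)}=\sum_v(x(v)/x(w))^{2a}$, summed over the descendants $v$ that lie $k$ generations below $w$. For each restaurant, $\sum_jP_j^{2a}\le\sum_j(\Delta^*/j)^2$. So (3) gives $\|V_k^{(w)}\|_p\le C^k$. Since $g(v)\le2x(v)$, each $\|U_h\|_p$ is finite.

Now fix an integer $k\ge2/a$. Let $|v|=h\ge k$, and let $w$ be the ancestor of $v$ at depth $h-k$. Keeping only the last $k$ factors of $g(v)$ gives
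$$g(v)x(v)\le2^kx(w)^{k+1}\big(x(v)/x(w)\big)^2.$$
Thus $U_h\le2^{ka}\sum_{|w|=h-k}x(w)^2V_k^{(w)}$. Using (3) and $\sum_{|w|=h-k}x(w)^2\le1$, we obtain
$$\|U_h\|_p\le C\Big(\mathbb E\sum_{|w|=h-k}x(w)^2\Big)^{1/p}.$$
This decays geometrically in $h$. ∎

Let $N(\eta)=\#\{u:q(u)\ge\eta\}$. Summing (10) over $v$ and using dominated convergence gives, almost surely,
$$\lim_{\eta\to0}\eta^aN(\eta)=A:=\sum_vq(v)^aD_v\in(0,\infty),\qquad\sup_{\eta>0}\eta^aN(\eta)\le A^*.\tag{11}$$
Hence $q^{(k)}\sim(A/k)^\lambda$ and $q^{(k)}\le(A^*/k)^\lambda$. By (9), Lemma 10 and dominated convergence,
$$\lim_{K\to\infty}K^{1+\beta}e(K)=c_\beta:=\frac{\mathbb E\,A^{2+\beta}}{1+\beta}\in(0,\infty).\tag{12}$$

### 6.4 The constant for the Barabási–Albert tree

Let $\beta=0$, so that $a=1/2$ and $c_0=\mathbb EA^2$. Put $\Psi(u)=D_uA/\sqrt{q(u)}$. Then $A^2=\sum_uq(u)\Psi(u)$. We claim that
$$c_0=\mathbb E\sum_uq(u)\Psi(u)=\mathbb E\Psi(1)=\mathbb E\Big[D_1\sum_v\sqrt{R(v)}\,D_v\Big].\tag{13}$$

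Only the middle equality needs proof. Let $B_n(u,\eta)$ be the number of components of $T_n-u$ with at least $\eta n$ vertices, and put
$$\Psi_{n,\eta}(u)=\eta\,B_n(u,\eta)\,\#\{w:q_n(w)\ge\eta\}\big/\sqrt{q_n(u)}.$$
This depends only on the unlabelled tree marked at $u$. By the definition of the posterior, for every $b>0$,
$$\mathbb E\sum_uq_n(u)\min(\Psi_{n,\eta}(u),b)=\mathbb E\min(\Psi_{n,\eta}(1),b).$$

For all but countably many $\eta$, almost surely none of the numbers $x(w)$, $1-x(w)$, $q(w)$ equals $\eta$. For such $\eta$, the uniform convergence of $x_n$ and $q_n$ shows that $\Psi_{n,\eta}(u)$ converges as $n\to\infty$. By (11), its limit tends to $\Psi(u)$ as $\eta\to0$. Let $n\to\infty$, then $\eta\to0$, then $b\to\infty$. The $\ell^1$ convergence of $q_n$, with bounded and monotone convergence, gives (13).

It remains to evaluate (13). At a non-root vertex $\theta=1/2$, so $P_1$ has density $\frac12z^{-1/2}$. By size-biasing, for $\varphi\ge0$ and $0<x\le1$,
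$$\mathbb E\sum_j\varphi(xP_j)=\mathbb E\,\frac{\varphi(xP_1)}{P_1}=\frac{\sqrt x}2\int_0^x\varphi(z)z^{-3/2}\,dz.\tag{14}$$
Take $x=1$ and $\varphi=\sqrt\eta\,\mathbf 1_{[\eta,1]}$, and let $\eta\to0$, with $\Delta^*$ as a dominating variable. This gives $\mathbb E\Delta=1$ when $\theta=1/2$.

At the root $\theta=0$, so $P_1$ has density $\frac1\pi(z(1-z))^{-1/2}$. Moreover $D_1=\sqrt{1-P_1}\,\Delta'$, where $\Delta'$ is independent of $P_1$ and has parameter $\theta=1/2$. Size-biasing now gives
$$\mathbb E\Big[D_1\sum_j\varphi(P_j)\Big]=\frac1\pi\int_0^1\varphi(z)z^{-3/2}\,dz.\tag{15}$$
The same choice of $\varphi$ gives $\mathbb ED_1^2=2/\pi$. This is the contribution of $v=1$ to (13).

For $|v|=h\ge1$, averaging over $\Delta_v$ replaces $D_v$ by $\sqrt{x(v)}$. Apply (14) $h-1$ times and (15) once. Generation $h$ then contributes
$$\frac1{\pi\,2^{h-1}}\int_{1>z_1>\dots>z_h>0}\ \prod_{i=1}^hz_i^{-3/2}\sqrt{z_i}\,\sqrt{\frac{z_i}{1-z_i}}\;dz=\frac2\pi\cdot\frac1{h!}\Big(\frac12\int_0^1\frac{dz}{\sqrt{z(1-z)}}\Big)^h=\frac2\pi\cdot\frac{(\pi/2)^h}{h!}.$$
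Summing over $h\ge0$ gives $c_0=\frac2\pi e^{\pi/2}$. This proves Theorem 2. ∎

## 7. Proof of Proposition 3

Choose $\eta\in(0,1/4]$ with $(2\eta)^\alpha\le\eta/4$, and let $m$ be large. With positive probability, $T_m$ is a star centred at $2$. Condition on this event.

Let $b_n=n-1-\deg_{T_n}(2)$, so that $b_m=0$. While $b_n+1\le\eta n$, vertex $2$ has weight at least $(n/2)^\alpha$. By convexity, the other vertices have total weight at most $n+(b_n+1)^\alpha$. So $b_n$ increases with probability at most $2^\alpha n^{1-\alpha}+(2\eta)^\alpha\le\eta/2$.

Compare $b_n$ with a sum of independent Bernoulli variables of mean $\eta/2$. For large $m$, this shows that $b_n+1\le\eta n$ for all $n\ge m$ with probability at least $3/4$. The probability that vertex $1$ gains a neighbour before this inequality first fails is at most $\sum_{n\ge m}(n/2)^{-\alpha}\le1/4$.

Hence there is $c>0$ such that, for every $n\ge m$, with probability at least $c$ the root is one of at least $n/2$ leaves attached to the same vertex. On this event, by symmetry, an algorithm of size $K$ selects the root with probability at most $2K/n$. So $e(K)\ge c$ for every $K$. ∎

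## References

1. L. Addario-Berry, C. Fontaine, R. Khanfir, L.-R. Langevin, S. Têtu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614.
2. S. Banerjee, S. Bhamidi. Root finding algorithms and persistence of Jordan centrality in growing random trees. *Ann. Appl. Probab.* 32 (2022). arXiv:2006.15609.
3. S. Banerjee, X. Huang. Degree centrality and root finding in growing random networks. *Electron. J. Probab.* 28 (2023).
4. S. Bubeck, L. Devroye, G. Lugosi. Finding Adam in random growing trees. *Random Structures Algorithms* 50 (2017).
5. S. Bubeck, E. Mossel, M. Z. Rácz. On the influence of the seed graph in the preferential attachment model. *IEEE Trans. Netw. Sci. Eng.* 2 (2015).
6. A. Contat, N. Curien, P. Lacroix, E. Lasalle, V. Rivoirard. Eve, Adam and the preferential attachment tree. arXiv:2303.04752.
7. H. Crane, M. Xu. Inference on the history of a randomly growing tree. arXiv:2005.08794.
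8. S. Janson. Random recursive trees and preferential attachment trees are random split trees. *Combin. Probab. Comput.* 28 (2019).
9. V. Jog, P.-L. Loh. Analysis of centrality in sublinear preferential attachment trees via the CMJ branching process. arXiv:1601.06448.
10. Q. Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. *Stochastic Process. Appl.* 95 (2001).
11. J. Pitman. *Combinatorial Stochastic Processes.* Lecture Notes in Math. 1875, Springer, 2006.
12. J. Pitman, M. Yor. The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25 (1997).
13. U. Rösler. A fixed point theorem for distributions. *Stochastic Process. Appl.* 42 (1992).
14. D. Shah, T. Zaman. Rumors in a network: who's the culprit? *IEEE Trans. Inform. Theory* 57 (2011).
15. G. Timár, R. A. da Costa, S. N. Dorogovtsev, J. F. F. Mendes. Choosing among alternative histories of a tree. arXiv:2003.04378.
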